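# Critical stable SDEs with continuous drift: a short proof from Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a non-degenerate symmetric $1$-stable process in $\mathbb R^d$, with a possibly singular spectral measure, and let $b$ be bounded and continuous. Chaudru de Raynal, Menozzi and Priola proved that the martingale problem for $dX_t=b(X_t)\,dt+dZ_t$ is well posed. We give a short proof that uses no singular integrals, no heat kernel estimates and no Krylov estimate.

## 1. Introduction

Let $d\ge1$, and let $Z$ be a symmetric $1$-stable process in $\mathbb R^d$. Its Lévy measure is $\nu(dz)=r^{-2}dr\,\Sigma(d\theta)$, where $z=r\theta$ and $\Sigma$ is a finite symmetric measure on the unit sphere. Thus $\mathbb E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$ with $\psi(\xi)=\frac\pi2\int|\xi\cdot\theta|\,\Sigma(d\theta)$. We assume only that, for some $\kappa\ge1$,

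$$\psi(\xi)\ge \kappa^{-1}|\xi|,\qquad \xi\in\mathbb R^d. \tag{ND}$$

For $\varphi\in C_b^2(\mathbb R^d)$ and a vector field $b$, put

$$L\varphi(x)=\mathrm{p.v.}\!\int[\varphi(x+z)-\varphi(x)]\,\nu(dz),\qquad L_b\varphi=L\varphi+b\cdot\nabla\varphi .$$

A càdlàg process $X$ *solves the martingale problem for $L_b$* if

$$\varphi(X_t)-\varphi(X_0)-\int_0^tL_b\varphi(X_s)\,ds \tag{1}$$

is a martingale for every $\varphi\in C_b^2(\mathbb R^d)$. The problem is *well posed* if, for every initial distribution, a solution exists and its law is unique.

**Theorem** ([CMP, Theorem 1]). *Assume (ND), and let $b:\mathbb R^d\to\mathbb R^d$ be bounded and continuous. Then the martingale problem for $L_b$ is well posed.*

### Earlier proofs

The case $d=1$ is due to Tanaka, Tsuchiya and Watanabe [TTW]. Komatsu [Ko] treated spectral measures with a sufficiently smooth density. I know of two proofs that allow singular spectral measures.

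- Chaudru de Raynal, Menozzi and Priola [CMP] start from pointwise bounds on the stable density and its derivatives. They verify Hörmander's condition and apply the Coifman–Weiss theorem to get an $L^p$ gradient estimate. They then prove a Krylov estimate for every solution, using its representation by an SDE, a support theorem and an approximation of resolvents.
- Chen and Zhang [CZ] had earlier treated a larger class of operators, which at order one allows a bounded, uniformly continuous drift. Their proof rests on the $L^p$ maximal regularity theorem of [Z] and also on a Krylov estimate.

Zhao [Zh] avoids $L^p$ theory by using viscosity solutions. His result concerns stability index below one and Hölder drifts, under a cone condition that excludes cylindrical noise.

### What is new

The contribution of this paper is the proof. It shows that **the $L^2$ estimate, which is immediate from Plancherel's theorem, suffices when combined with an elementary Hölder bound**. About the law of $Z_t$ we use only that it scales, has a density, and has a finite moment of order $1/2$.

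The difficulty is that the solution of $\lambda u-L_bu=f$ is too rough to be used in (1). The proofs in [CMP] and [CZ] control the resulting error terms in $L^p$, with $p$ large, through the Krylov estimate. We instead add a small term $\omega|\nabla u|$ to the equation. This gives the mollification error a sign, so it need not be estimated (Proposition 3). It remains to see that the added term changes $u$ only slightly in the supremum norm. Lemma 1 shows this in $L^2$, and Lemma 2 upgrades it to the supremum norm.

Several ideas are borrowed. Perturbation of constant coefficients followed by localization is the scheme of Stroock and Varadhan [SV]. Mollifying the solution of a perturbed convex equation is a form of Krylov's "shaking the coefficients" [Kr]. Passing from smooth to measurable coefficients by a uniform Hölder bound is familiar from the theory of "good solutions" of second-order equations [CEF]. The one-step comparison with a frozen process in Lemma 2 is in the spirit of Debussche and Fournier [DF]. For the fractional Laplacian, Silvestre [S] proved a Hölder estimate for arbitrary bounded drifts, which we do not need.

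## 2. Preliminaries

### Notation

We write $H^k$ for the real $L^2$ Sobolev spaces on $\mathbb R^d$, with $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. On $H^\infty=\bigcap_kH^k\subset C_b^2$, the operator $L$ is the Fourier multiplier $-\psi$. Since $\psi(\xi)\le C|\xi|$, this multiplier extends $L$ to a bounded map $H^1\to L^2$. We write $\rho_\delta$ for a standard nonnegative mollifier supported in the ball $B_\delta$.

### Textbook facts

We use three general facts. All drifts in them are bounded and continuous.

**(F1)** If $a$ is Lipschitz and $Y_0$ is independent of $Z$, Picard iteration gives a solution of $Y_t=Y_0+\int_0^ta(Y_s)\,ds+Z_t$. By Itô's formula, $Y$ solves the martingale problem for $L_a$.

**(F2)** If any two solutions with the same initial distribution have the same one-dimensional distributions, then any two such solutions have the same law [EK, Theorem 4.4.2 and Corollary 4.4.3].

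**(F3)** Suppose that the martingale problem for $L_b$ has a solution for every initial distribution. Suppose also that each point has an open neighbourhood on which $b$ coincides with a drift whose martingale problem is well posed. Then the problem for $L_b$ is well posed [EK, Theorems 4.6.1 and 4.6.2].

Facts (F2) and (F3) are used in the same way in [CMP].

Taking expectations in (1) and integrating against $\lambda e^{-\lambda t}dt$ shows that every solution satisfies

$$\mathbb E\varphi(X_0)=\mathbb E\int_0^\infty e^{-\lambda t}(\lambda-L_b)\varphi(X_t)\,dt,\qquad \varphi\in C_b^2,\ \lambda>0. \tag{2}$$

### Three constants

By (ND), $e^{-t\psi}$ is integrable, so $Z_t$ has a density $p_t$. Each coordinate of $Z_t$ is a Cauchy variable, so $\mathbb E|Z_t|^{1/2}<\infty$. Also, $Z_{rt}$ has the law of $rZ_t$.

Translations are continuous in $L^1$, so we can fix $K\ge1$ such that, for all unit vectors $e$,

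$$\|p_K(\cdot-e)-p_K\|_1=\|p_1(\cdot-e/K)-p_1\|_1\le\tfrac18 .$$

For $0<\beta\le\frac12$, Bernoulli's inequality gives $|z|^\beta\le1+2\beta|z|^{1/2}$. We can therefore fix $\beta\in(0,\frac12]$ so small that, for all unit vectors $e$,

$$\int|z|^\beta\,|p_K(z-e)-p_K(z)|\,dz\le\tfrac18+2\beta\big(1+2\,\mathbb E|Z_K|^{1/2}\big)\le\tfrac14 . \tag{3}$$

Finally, fix $\varepsilon>0$ such that

$$\kappa\varepsilon\le\tfrac12,\qquad (K\varepsilon)^\beta\le\tfrac18 . \tag{4}$$

These constants depend only on the law of $Z$. We write

$$[u]=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\beta}.$$

## 3. The resolvent of a nearly constant drift

Fix $v\in\mathbb R^d$ and $\lambda\ge1$. Let $\mathcal A$ be the set of Borel vector fields $a$ with $|a-v|\le\varepsilon$ everywhere. Call $a$ *smooth* if it has bounded derivatives of all orders.

**Lemma 1.** *For $a\in\mathcal A$, the operator $\lambda-L_a:H^1\to L^2$ has an inverse $R_a$ of norm at most $2\kappa$. Moreover:*

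*(i) if $a_n\in\mathcal A$ and $a_n\to a$ a.e., then $R_{a_n}f\to R_af$ in $H^1$ for every $f\in L^2$;*

*(ii) if $a$ is smooth and $f\in C_c^\infty$, then $R_af\in H^\infty$.*

*Proof.* The symbol of $\lambda-L_v$ satisfies

$$|\lambda+\psi(\xi)-iv\cdot\xi|\ge1+\kappa^{-1}|\xi|\ge\kappa^{-1}(1+|\xi|^2)^{1/2}.$$

By Plancherel's theorem, $R_v=(\lambda-L_v)^{-1}:L^2\to H^1$ exists and has norm at most $\kappa$. The equation $(\lambda-L_a)u=f$ is equivalent to

$$u=R_vf+Tu,\qquad Tu:=R_v\big((a-v)\cdot\nabla u\big).$$

On $H^1$, the operator $T$ has norm at most $\kappa\varepsilon\le\frac12$. So the unique solution is $R_af=\sum_{j\ge0}T^jR_vf$, and $\|R_af\|_{H^1}\le2\kappa\|f\|_2$.

(i) We have

$$R_{a_n}f-R_af=R_{a_n}\big((a_n-a)\cdot\nabla R_af\big),$$

and $(a_n-a)\cdot\nabla R_af\to0$ in $L^2$ by dominated convergence.

(ii) Fix $k$. Since $R_v$ commutes with derivatives, $R_vf\in H^{k+1}$. For $u\in H^{k+1}$ and multi-indices $|\alpha|\le k$, Leibniz's rule gives

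$$\|\partial^\alpha Tu\|_{H^1}\le\tfrac12\|\partial^\alpha u\|_{H^1}+C\sum_{|\gamma|<|\alpha|}\|\partial^\gamma u\|_{H^1},\qquad C=C(a,k,\kappa).$$

So, for small $\eta>0$, $T$ is a contraction of $H^{k+1}$ in the equivalent norm $\sum_{|\alpha|\le k}\eta^{|\alpha|}\|\partial^\alpha u\|_{H^1}$. Hence the series for $R_af$ converges in $H^{k+1}$. ∎

**Lemma 2.** *Let $f\in C_c^\infty$ with $\|f\|_\infty\le1$. For every $a\in\mathcal A$, the function $R_af$ has a bounded continuous version, and $[R_af]\le8K$. If $a_n\in\mathcal A$ and $a_n\to a$ a.e., then $R_{a_n}f\to R_af$ uniformly.*

*Proof.* Suppose first that $a$ is smooth. Then $u=R_af\in C_b^2$ by Lemma 1(ii), so $[u]<\infty$. Let $Y$ be the process in (F1) started at $x$. By (2),

$$u(x)=\mathbb E\int_0^\infty e^{-\lambda t}f(Y_t)\,dt .$$

Hence $|\lambda u|\le1$ and $|L_au|=|\lambda u-f|\le2$ everywhere. It follows from (1) that $|u(x)-\mathbb Eu(Y_t)|\le2t$. Also, $|Y_t-(x+vt+Z_t)|\le\varepsilon t$ because $a\in\mathcal A$. Writing $P_tu(x)=\mathbb Eu(x+vt+Z_t)$, we obtain

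$$\|u-P_tu\|_\infty\le2t+[u](\varepsilon t)^\beta . \tag{5}$$

Now let $y=x+re$, with $r>0$ and $|e|=1$. Take $t=Kr$ and put $x'=x+vt$. Since $Z_t$ has the law of $rZ_K$, and $p_K(\cdot-e)-p_K$ has integral zero,

$$P_tu(y)-P_tu(x)=\int\big(u(x'+rz)-u(x')\big)\big(p_K(z-e)-p_K(z)\big)\,dz .$$

By (3), this is at most $\frac14[u]r^\beta$ in absolute value. Together with (5) and (4), this gives

$$|u(y)-u(x)|\le4Kr+\big(2(K\varepsilon)^\beta+\tfrac14\big)[u]r^\beta\le4Kr+\tfrac12[u]r^\beta .$$

For $r\le1$, the right side is at most $(4K+\frac12[u])r^\beta$. For $r>1$, we simply have $|u(y)-u(x)|\le2\le4Kr^\beta$. Thus $[u]\le4K+\frac12[u]$, that is, $[u]\le8K$.

Next, for any continuous $w$, averaging over a ball of radius $r$ gives

$$\|w\|_\infty\le[w]\,r^\beta+|B_r|^{-1/2}\|w\|_2,\qquad r>0 .$$

Applying this to differences of terms of a sequence, we see:

$(*)$ *If $w_n$ converges in $L^2$ and $\sup_n[w_n]<\infty$, then $w_n$ converges uniformly.*

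For general $a\in\mathcal A$, the fields $\rho_{1/n}*a$ are smooth, belong to $\mathcal A$ and converge to $a$ a.e. By Lemma 1(i) and $(*)$, the corresponding resolvents converge uniformly to a version of $R_af$. This version is bounded and satisfies $[R_af]\le8K$. With this bound established for all of $\mathcal A$, the last assertion follows from Lemma 1(i) and $(*)$ again. ∎

## 4. Uniqueness for a nearly constant drift

**Proposition 3.** *Let $b$ be uniformly continuous, with $|b-v|\le\varepsilon/2$ for some $v\in\mathbb R^d$. Then every solution $X$ of the martingale problem for $L_b$ satisfies*

$$\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=\mathbb E\,R_bf(X_0),\qquad f\in C_c^\infty,\ \lambda\ge1. \tag{6}$$

*In particular, the law of $X$ is determined by that of $X_0$.*

*Proof.* We may assume $\|f\|_\infty\le1$. Let

$$\omega_\delta=\sup_{|x-y|\le\delta}|b(x)-b(y)|,$$

and take $\delta$ so small that $\omega_\delta\le\varepsilon/2$. The map

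$$u\mapsto R_v\big(f+(b-v)\cdot\nabla u+\omega_\delta|\nabla u|\big)$$

has Lipschitz constant at most $\kappa\varepsilon\le\frac12$ on $H^1$. Its fixed point $u_\delta$ solves

$$(\lambda-L)u_\delta=f+b\cdot\nabla u_\delta+\omega_\delta|\nabla u_\delta|. \tag{7}$$

Put $\varphi_\delta=\rho_\delta*u_\delta\in H^\infty$. This function has two properties.

*First, $\varphi_\delta$ is a classical supersolution.* Convolve (7) with $\rho_\delta$, which commutes with $L$, and subtract $b\cdot\nabla\varphi_\delta$. This gives

$$(\lambda-L_b)\varphi_\delta(x)=\rho_\delta*f(x)+\int\rho_\delta(x-y)\Big[\big(b(y)-b(x)\big)\cdot\nabla u_\delta(y)+\omega_\delta|\nabla u_\delta(y)|\Big]dy .$$

Both sides are continuous, so the identity holds at every $x$. The integrand is nonnegative by the definition of $\omega_\delta$. Hence $(\lambda-L_b)\varphi_\delta\ge\rho_\delta*f$ everywhere, and (2) yields

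$$\mathbb E\int_0^\infty e^{-\lambda t}(\rho_\delta*f)(X_t)\,dt\le\mathbb E\varphi_\delta(X_0). \tag{8}$$

*Second, $\varphi_\delta\to R_bf$ uniformly as $\delta\to0$.* Take a Borel version of $\nabla u_\delta$ and set

$$a_\delta=b+\omega_\delta\frac{\nabla u_\delta}{|\nabla u_\delta|},$$

with $a_\delta=b$ where $\nabla u_\delta=0$. Then $a_\delta\in\mathcal A$, and (7) says that $u_\delta=R_{a_\delta}f$. Since $|a_\delta-b|\le\omega_\delta\to0$, Lemma 2 shows that $u_\delta\to R_bf$ uniformly. It also gives $\|\varphi_\delta-u_\delta\|_\infty\le8K\delta^\beta$, which proves the claim.

Letting $\delta\to0$ in (8) proves (6) with "$\le$" in place of "$=$". Both sides of (6) are linear in $f$, so replacing $f$ by $-f$ gives equality.

The function $t\mapsto\mathbb Ef(X_t)$ is bounded and right-continuous, so it is determined by its Laplace transform on $[1,\infty)$. By (6), the law of $X_0$ therefore determines the law of each $X_t$. By (F2), it determines the law of $X$. ∎

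## 5. Proof of the theorem

Let $b$ be bounded and continuous.

**Existence.** This is the usual compactness argument. The fields $b_n=\rho_{1/n}*b$ are Lipschitz, are bounded by $\|b\|_\infty$, and converge to $b$ locally uniformly. Let $X^n$ be the process in (F1) with drift $b_n$ and the prescribed initial distribution.

The processes $X^n-Z$ are uniformly Lipschitz in time and have the same initial distribution. They are therefore tight in $C(\mathbb R_+,\mathbb R^d)$. Addition is continuous from $C\times D$ to the Skorokhod space $D$, so $(X^n)$ is tight in $D$. After passing to a subsequence and using Skorokhod's representation, we may assume that $X^n\to X$ a.s. in $D$. The limit has the prescribed initial distribution.

Fix $\varphi\in C_b^2$. Let $M^n$ and $M$ denote the expression (1) for $(X^n,b_n)$ and $(X,b)$ respectively. For $t$ outside the countable set of fixed discontinuities of $X$, we have $X^n_t\to X_t$ and $M^n_t\to M_t$ a.s., and $M_t^n$ is bounded uniformly in $n$. Hence

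$$\mathbb E\big[(M_t-M_s)\,g(X_{s_1},\dots,X_{s_k})\big]=0$$

for all bounded continuous $g$ and all $s_1\le\dots\le s_k\le s\le t$ outside that set. By right-continuity, the identity holds for all times. So $X$ solves the martingale problem for $L_b$.

**Uniqueness.** Fix $x_0$ and put $v=b(x_0)$. Choose a continuous function $\chi$ with $0\le\chi\le1$, equal to $1$ near $x_0$, and supported in a ball on which $|b-v|\le\varepsilon/2$. The drift

$$\tilde b=v+\chi\,(b-v)$$

is uniformly continuous, satisfies $|\tilde b-v|\le\varepsilon/2$, and coincides with $b$ near $x_0$. By the existence part and Proposition 3, the martingale problem for $L_{\tilde b}$ is well posed. Since $x_0$ is arbitrary, (F3) shows that the problem for $L_b$ is well posed. ∎
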